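\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\cy}{\langle\gamma\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\title{\large{\textbf{THE FINITE FUNDAMENTAL GROUPS OF INFINITE FAMILIES OF TANGENTIALLY HOMOTOPY EQUIVALENT HOMOGENEOUS MANIFOLDS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

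\begin{document}
\maketitle

\begin{abstract}
We determine the finite groups $\Gamma$ which are fundamental groups of infinitely many simply and tangentially homotopy equivalent but pairwise non-homeomorphic closed homogeneous spaces. They are the groups having a homomorphism to $O(2)$ or $Pin(2)$ which embeds a non-trivial normal subgroup in the circle. For all other $\Gamma$ a tangential homotopy type contains only finitely many homogeneous spaces up to diffeomorphism. We find all dimensions of such families when $\Gamma$ is cyclic, and all large dimensions in general. We also show that an $h$-cobordism class contains only finitely many homogeneous spaces with finite fundamental group, and we give applications to souls.
\end{abstract}

\section{Introduction}
In 2003 S. Chang and S. Weinberger \cite{CW} showed that torsion in the fundamental group of a closed oriented manifold of dimension $4k+3\geq 7$ forces its simple and tangential homotopy type to contain infinitely many homeomorphism types. Their manifolds come from the surgery exact sequence.

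In 2011 S. Ottenburger \cite[Theorem 1]{Ot1} found such families among homogeneous spaces. They consist of circle bundles over $S^2\times S^2$ with fundamental group $\Z/r$, where $r>1$ is coprime to six. He used them to construct infinitely many non-homeomorphic souls of codimension three \cite{Ot1} and two \cite{Ot2}. His recent preprint \cite{Ot3} equips these manifolds with metrics of positive curvature, which need not be homogeneous.
\\\\
The aim of this work is to decide for \textit{every} finite group whether such a homogeneous family exists. In contrast to \cite{CW}, the answer is often negative.

By a \textit{homogeneous space} we always mean a closed connected smooth manifold with finite fundamental group on which some Lie group acts smoothly and transitively. It need not be orientable, and the Lie group may vary within a family. A homotopy equivalence is \textit{tangential} if it preserves the stable tangent bundle. Let $Pin(2)=U(1)\cup jU(1)\subset Sp(1)$. For a finite group $\Gamma$ we define
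\[c(\Gamma):=\max |C|,\]
where $C$ runs through the normal subgroups of $\Gamma$ which are mapped injectively into the identity component $U(1)$ by some homomorphism $\Gamma\to O(2)$ or $\Gamma\to Pin(2)$.

\begin{thm}\label{main}
For a finite group $\Gamma$ the following are equivalent.
\begin{itemize}
\item[(i)] There are infinitely many simply and tangentially homotopy equivalent but pairwise non-homeomorphic homogeneous spaces with fundamental group $\Gamma$.
\item[(ii)] Some tangential homotopy type contains infinitely many diffeomorphism types of homogeneous spaces with fundamental group $\Gamma$.
\item[(iii)] $c(\Gamma)\geq 2$.
\end{itemize}
\end{thm}
Thus all non-trivial abelian groups, the dihedral and binary dihedral groups, and all products $\Gamma'\times\Z/2$ occur. Perfect groups, $A_4$ and the symmetric groups $S_m$ with $m\geq4$ do not. A group of odd order occurs if and only if it has a central element of prime order outside its commutator subgroup.

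\begin{thm}\label{dims}
If (ii) holds for spaces of dimension $n$, then $n\geq 5$ and
\[n\equiv 3 \bmod 4,\ \ c(\Gamma)\geq 2\qquad\textrm{or}\qquad n\equiv 1\bmod 4,\ \ c(\Gamma)\geq 3.\]
Conversely, these conditions imply (i) in dimension $n$ if $\Gamma$ is cyclic or if $n\geq 4q(q-1)+9$, where $q=|\Gamma|/c(\Gamma)$.
\end{thm}
Hence $\Z/r$ with $r\geq 3$ occurs exactly in the odd dimensions $n\geq 5$, and $\Z/2$ exactly in the dimensions $7,11,15,\dots$. The word ``simply'' can be omitted in (ii) because of the first part of the next result.

\begin{thm}\label{hcob}
A homotopy type contains only finitely many simple homotopy types of homogeneous spaces. A smooth $h$-cobordism class contains only finitely many diffeomorphism types of homogeneous spaces.
\end{thm}
As an application we obtain
\begin{cor}\label{souls}
\begin{itemize}
\item[(a)] If $c(\Gamma)\geq 2$, some open manifold with fundamental group $\Gamma$ carries infinitely many complete metrics with $0\leq\sec\leq 1$ whose souls are pairwise non-homeomorphic homogeneous spaces of uniformly bounded diameter. The souls can be chosen of codimension three with trivial normal bundle, or of codimension two.
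\item[(b)] If $c(\Gamma)=1$, an open manifold with fundamental group $\Gamma$ has only finitely many diffeomorphism types of homogeneous souls with trivial normal bundle. In codimension one this holds for every finite $\Gamma$.
\end{itemize}
\end{cor}
The five-dimensional model below with cyclic group is the one of \cite{Ot1}, where the $\rho$-invariant is also used to distinguish the spaces. Finiteness of fibre homotopy types and the passage from normal invariants to souls are used in a similar way in \cite{B,KPT,BKS}. The special role of spaces $G/H$ with $\rk G-\rk H=1$ is known from the work of S. Goette \cite{Go} on $\eta$-invariants and of U. Bunke \cite{Bu} on equivariant torsion, which guided Sections 4 and 5. We need bounds which are uniform as $H$ varies, and we prove them directly.
\\\\
The work is divided as follows.
\\\\
\textit{Families in one homotopy type:} We construct three series of bundles over $S^2$ or $\R P^2$ and show that each has finitely many simple and tangential homotopy types.
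\\\\
\textit{Distinguishing homeomorphism types:} We compute their $\rho$-invariants and realize every group with $c(\Gamma)\geq2$.
\\\\
\textit{Bounding $\rho$-invariants and Whitehead torsion:} We show in two sections that large $\rho$-invariants arise only from a normal subgroup as in the definition of $c(\Gamma)$, and that Whitehead torsion takes finitely many values.
\\\\
\textit{Finiteness and souls:} Surgery theory completes the proofs.

\section{Families in one homotopy type}
We use three \textit{models}. Each consists of a group $G'$, a connected subgroup $K'$ of maximal rank and a character $y$ of $K'$:
\[\begin{array}{c|c|c|l}
d&G'&K'&y\\ \hline
5&Sp(1)&U(1)&z\mapsto z\\
7&SU(3)&S(U(1)\times U(2))&(z,A)\mapsto z^2\\
11&Sp(2)&U(1)\times U(1)&(z_1,z_2)\mapsto z_1^2z_2
\end{array}\]
Put $G=Sp(1)\times G'$ and $K=U(1)\times K'$, and let $\chi_k(u,g)=u^ky(g)$, where $k$ is a positive integer which is odd if $d=7$. The character $\chi_k$ of $K$ is primitive, so its kernel is connected. Hence
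\[P_k:=G/\ker\chi_k\]
is a simply connected $d$-manifold. It is the principal circle bundle over $B=G/K=S^2\times G'/K'$ with Euler class $e=kx+y$. Here $x$ generates $H^2(S^2;\Z)$, and $y$ also denotes the Chern class of the character $y$.

Let $E$ be $O(2)$ or $Pin(2)$ and let $\Delta\subset E$ be finite. If $d=7$ we require $\Delta\subset U(1)$. If $\Delta\subset U(1)$ we put $N=K$. Otherwise we put $N=K\cup(j,j)K$, where $j$ is the scalar quaternionic matrix. The element $(j,j)$ inverts the torus $K$, and $\chi_k((j,j)^2)=(-1)^{k+1}$. So $N/\ker\chi_k$ is $O(2)$ for odd $k$ and $Pin(2)$ for even $k$, and we only allow the parity which gives $E$.

In all cases $\Delta$ is a subgroup of $N/\ker\chi_k$. If $H_k\subset N$ is its preimage, then $P_k/\Delta=G/H_k$ is a homogeneous space with fundamental group $\Delta$.

\begin{prop}\label{types}
For fixed $d$ and $\Delta$ the spaces $P_k/\Delta$ lie in finitely many simple and tangential homotopy types.
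\end{prop}
\textbf{Proof.} Let $r=|\Delta\cap U(1)|$. The group $A=H_k\cap G'=\{g\in K'\mid y(g)^r=1\}$ does not depend on $k$. As $y$ is onto, the projection of $H_k$ to $Sp(1)$ is $U(1)$ or $Pin(2)$. Thus $G/H_k$ is a bundle over $\Sigma=S^2$ or $\R P^2$ with fibre $F=G'/A$. Its structure group is $N'/A$, where $N'$ is the projection of $N$ to $G'$. This group is independent of $k$ and has at most two components.

We claim that $\pi_1(\Map(F,F),\mathrm{id})$ is finite. The space $F$ is simple, being a principal circle bundle over the simply connected space $G'/K'$. So the group in question is finitely generated abelian, and rationally it is the first homology of the complex of derivations of the minimal model of $F$ (\cite[II.3]{HMR}, \cite[\S 11]{Su}).

For $d=5,7$ the fibre is a lens space, and no non-zero derivation lowers degrees by one. For $d=11$ the fibre is rationally the quotient of $Sp(2)$ by a circle. Its model has generators $a_2,b_3,b_7$ with $db_3=a_2^2$, since the Killing form is definite, and after a change of $b_7$ we have $db_7=0$. The derivations which lower degrees by one are spanned by $b_3\mapsto a_2$ and $b_7\mapsto a_2^3$. Up to non-zero factors these are the boundaries of $a_2\mapsto 1$ and $b_7\mapsto a_2b_3$. This proves the claim.

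Write $\Sigma=\Sigma_0\cup D^2$, where $\Sigma_0$ is a disc or a M\"obius band. The restrictions of our bundles to $\Sigma_0$ lie in at most two isomorphism classes. Fix one of them, with total space $V$, and trivialize it over $\partial\Sigma_0$. The corresponding spaces are $V\cup_{a_k}(D^2\times F)$ for based loops $a_k$ in the structure group.

If $a_k$ and $a_l$ are homotopic in $\Map(F,F)$, the identity of $V$ extends to a fibre homotopy equivalence $P_k/\Delta\to P_l/\Delta$. It is a diffeomorphism over $\Sigma_0$, and on $D^2\times F$ it is homotopic to the identity. By the sum formula for Whitehead torsion it is simple. So the claim gives finitely many simple homotopy types.

The rational Pontrjagin classes of $P_k/\Delta$ vanish. For $d=5,11$ this holds because $K$ is a torus, so that $B$ and $P_k$ are stably parallelizable. For $d=7$ multiplication by $e$ is an isomorphism $H^2(B;\Q)\to H^4(B;\Q)$, so $H^4(P_k;\Q)=0$. Now transport the stable tangent bundles within one simple homotopy type to a fixed member, using simple homotopy equivalences. They all lie in the finite torsion subgroup of its $KO$-group, and the proposition follows.\hfill$\square$

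\section{Distinguishing homeomorphism types}
Let $\gamma\neq 1$ generate a finite cyclic group which acts freely and preserving orientation on a closed oriented manifold $X$ of odd dimension. Some multiple $mX$ bounds an oriented free $\cy$-manifold $W$, and the $\rho$-invariant \cite[\S7]{AS} is
\[\rho(\gamma,X)=\tfrac1m\sign(\gamma,W).\]
For a closed manifold $M$ with finite fundamental group and universal cover $X$ we let $\|\rho\|(M)$ be the maximum of $|\rho(\gamma,X)|$ over all orientation preserving deck transformations $\gamma\neq1$. We set it equal to $0$ if there are none or if $\dim M$ is even. This number is invariant under $h$-cobordisms and homeomorphisms (\cite[\S7]{AS}, \cite[14B]{W99}).

\begin{lem}\label{grow}
Let $\gamma=e^{i\theta}\in U(1)$ with $0<\theta<2\pi$, and assume $\theta\neq\pi$ if $d=5$. Then $|\rho(\gamma,P_k)|\to\infty$ as $k\to\infty$.
\end{lem}
\textbf{Proof.} Apply the $G$-signature theorem to the disc bundle of $P_k\to B$, whose equivariant signature is bounded by $\dim H^*(B;\Q)$. With $a=i\theta/2$ and Hirzebruch's class $L(B)$ we get
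\[\rho(\gamma,P_k)=\pm\langle\coth(a+kx+y)L(B),[B]\rangle+O(1).\]
Since $x^2=0$, the pairing is $k$ times $\lambda=\langle\coth'(a+y)L(G'/K'),[G'/K']\rangle$. We show $\lambda\neq0$. Put $u=\coth a$, so that $u^2\leq 0$, with equality only for $\theta=\pi$.

For $d=5$ we have $\pm\lambda=\coth''a=-2u(1-u^2)\neq 0$.

For $d=7$ we have $y=2z$ and $L=1+z^2$ for a generator $z$ of $H^2(\C P^2;\Z)$. Hence
\[\pm\lambda=\coth'a+2\coth'''a=(1-u^2)(12u^2-3)\neq0.\]

For $d=11$ we have $L=1$ and $y^4\neq 0$, since $y$ is a regular weight and hence a K\"ahler class on $Sp(2)/K'$. So $\lambda$ is a non-zero multiple of
\[\coth^{(5)}a=-5!\sum_{\nu\in\Z}(a+i\pi\nu)^{-6},\]
and all terms of this sum are real and of the same sign.\hfill$\square$

\begin{prop}\label{exist}
Let $C\neq1$ be normal in $\Gamma$, and let $\varphi:\Gamma\to E$ embed $C$ in $U(1)$. Put $q=|\Gamma/C|$. Choose $d\in\{5,7,11\}$, where $|C|\geq3$ if $d=5$ and $\varphi(\Gamma)\subset U(1)$ if $d=7$. Then Theorem \ref{main}(i) holds in dimension $d+4q(q-1)+4m$ for every $m\geq0$.
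\end{prop}
\textbf{Proof.} Let $\Delta=\varphi(\Gamma)$ and $Q=\Gamma/C$. The homomorphism $\Gamma\to\Delta\times Q$ is injective. Consider the simply connected flag manifold
\[Y=SU(2q)/S(U(2)^q)\]
of dimension $4q(q-1)$. Permutations of the $q$ blocks have determinant one. So $Q\subset S_q$ acts freely on $Y$, commuting with $SU(2q)$.

By the Hodge index theorem the signature of $Y$ is $\sum_\nu(-1)^\nu b_{2\nu}(Y)$. With $[\nu]=1+s+\dots+s^{\nu-1}$, this is the value of the Poincar\'e polynomial $\prod_{\nu=1}^q[2\nu-1][2\nu]/[2]$ at $s=-1$. Hence $\sign Y=q!$. We define
\[M_k:=(P_k\times Y)/\Gamma\times\C P^{2m}.\]
This is a homogeneous space of $G\times SU(2q)\times SU(2m+1)$ with fundamental group $\Gamma$, and it covers $P_k/\Delta\times Y/Q\times\C P^{2m}$.

By Proposition \ref{types}, infinitely many $P_k/\Delta$ admit simple and tangential homotopy equivalences $f_k$ to one of them. Infinitely many $f_k$ induce the same automorphism of $\Delta$. For these indices $f_l^{-1}f_k$ lifts to a $\Delta$-equivariant map $P_k\to P_l$. Products with the identity and lifts to finite covers remain simple and tangential. So the corresponding $M_k$ are simply and tangentially homotopy equivalent.

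A generator $\gamma$ of $C$ acts trivially on $Y$. Multiplicativity of the signature gives
\[\rho(\gamma,P_k\times Y\times\C P^{2m})=q!\,\rho(\varphi(\gamma),P_k).\]
By Lemma \ref{grow} we have $\|\rho\|(M_k)\to\infty$, so a subsequence is pairwise non-homeomorphic.\hfill$\square$
\\\\
This proves (iii)$\Rightarrow$(i) in Theorem \ref{main}. It also proves the converse part of Theorem \ref{dims}: for cyclic $\Gamma$ take $C=\Gamma$ and $d=5$ or $7$, and in general take $|C|=c(\Gamma)$ and $d=5$ or $11$.

\section{Bounding the $\rho$-invariant}
Now let $M$ be any homogeneous space of dimension $n$ with fundamental group $\Gamma$. By Montgomery's theorem \cite{Mo} a compact connected group acts transitively, and since $\Gamma$ is finite so does its semisimple part. We fix a presentation $M=G/H$ with $G$ compact and simply connected, acting with finite kernel. Then $\dim G\leq n(n+1)/2$, so there are finitely many possibilities for $G$.

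Let $H_0$ be the identity component of $H$. The universal cover is $X=G/H_0$, and $\Gamma=H/H_0$ acts on it from the right. We choose maximal tori $T_0\subset H_0$ and $T\subset G$ with $T_0\subset T$, and let $T$ act on $X$ from the left. The \textit{corank} $\kappa=\rk G-\rk H_0$ has the parity of $n$.

We call $\gamma\in\Gamma$ \textit{special} if $\kappa=1$ and some representative of $\gamma$ in $H$ centralizes $T_0$. As the maximal tori of $H_0$ are conjugate, the choice of $T_0$ is irrelevant.

\begin{lem}\label{structure}
Given $n$ and $\Gamma$, there is a finite set of diffeomorphism types, called exceptional, such that every other $M$ has $n\geq5$ and $\kappa\geq1$, and has the following properties if $\kappa=1$.
\begin{itemize}
\item[(a)] The special elements form the intersection $C$ of $\Gamma$ with a circle group acting freely on $X$. The quotient of $X$ by this circle is $G/K$, with $K$ connected of maximal rank.
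\item[(b)] $|C|\leq c(\Gamma)$.
\end{itemize}
\end{lem}
\textbf{Proof.} A compact Lie group has finitely many conjugacy classes of subgroups isomorphic to $\Gamma$. Applying this to $N_G(H_0)/H_0$, we see that we may discard finitely many conjugacy classes of $H_0$ in each $G$. We discard the connected subgroups of maximal rank and the semisimple ones. Both form finitely many classes (for the latter see \cite{Ri}). This removes $n\leq4$: for $n=2,4$ we have $\chi(X)>0$ and so $\kappa=0$, and for $n=3$ we have $\pi_1(H_0)=\pi_2(X)=0$.

Let $\kappa=1$, and let $\Phi$ consist of zero and the roots of $G$. Suppose that two elements of $\Phi$ agree on $T_0$. Then $T_0$ is the identity component of the kernel of their difference, which leaves finitely many possibilities. The connected centre $Z$ of $H_0$ is cut out of $T_0$ by roots of $H_0$, which are restrictions of elements of $\Phi$. So there are finitely many possibilities for $Z$. For each of them, the semisimple part of $H_0$ lies in finitely many conjugacy classes of the centralizer of $Z$. We discard these groups too.

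In the remaining cases $T$ is the centralizer of $T_0$, and the complexified Lie algebra of $H_0$ is the sum of that of $T_0$ and of root spaces of $G$. So $T$ normalizes $H_0$. The group $K=TH_0$ is connected of maximal rank, and $K/H_0=T/T_0$ is a circle. The special elements are those represented in $T$, which proves (a).

Each element of $\Gamma$ has a representative normalizing $T_0$, hence $T$. Therefore $H$ normalizes $K$, and $C$ is normal in $\Gamma$. Let $\chi:K\to U(1)$ have kernel $H_0$. Using an $\Ad$-invariant inner product, write its differential as $i\langle\xi,\cdot\rangle$ with $\xi$ in the Lie algebra of $K$. Then $\Ad_k\xi=\xi$ for $k\in K$ and $\Ad_h\xi=\pm\xi$ for $h\in H$.

The centralizer $L$ of $\xi$ in $G$ is connected and contains $K$. The functional $i\langle\xi,\cdot\rangle$ is a homomorphism on its Lie algebra, and it integrates to a character of $T$. Since $\pi_1(T)\to\pi_1(L)$ is onto, it integrates to a character $\tilde\chi$ of $L$, which extends $\chi$.

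Let $L^\pm=\{g\in G\mid \Ad_g\xi=\pm\xi\}$. Conjugation by an element of $L^\pm\setminus L$ inverts $\tilde\chi$. So $L^\pm/\ker\tilde\chi$ is $U(1)$ or an extension of $\Z/2$ by $U(1)$ with non-trivial action, that is, $O(2)$ or $Pin(2)$. The inclusion $H\subset L^\pm$ induces a homomorphism from $\Gamma$ to this group. On $C$ it equals $\chi$, which is injective there. This proves (b).\hfill$\square$

\begin{lem}\label{orbits}
If $\kappa\geq1$, some circle $S\subset T$ acts on $X$ without fixed points. If in addition $\gamma$ is not special, then $\gamma$ preserves no $T$-orbit of dimension at most one.
\end{lem}
\textbf{Proof.} The orbit of $gH_0$ has dimension $\rk G-\dim(g^{-1}Tg\cap H_0)\geq\kappa$. There are finitely many isotropy groups, so $S$ exists. If the orbit has dimension one, then $\kappa=1$ and $g^{-1}Tg$ contains a maximal torus of $H_0$. If $\gamma=hH_0$ preserves it, then $tgH_0=ghH_0$ for some $t\in T$. So $g^{-1}tg$ represents $\gamma$ and centralizes that torus.\hfill$\square$

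\begin{prop}\label{rhobound}
If $n$ is odd and $\gamma\neq 1$ preserves the orientation of $X$ and is not special, then $|\rho(\gamma,X)|\leq\dim H^*(X;\Q)$.
\end{prop}
\textbf{Proof.} Choose $S$ as in Lemma \ref{orbits}. Then $Z=X\times_SD^2$ is a compact oriented orbifold with boundary $X$, on which $T\times\cy$ acts. It retracts to its core $X/S$, and $\gamma$ has no fixed points outside the core. The Gysin sequence gives $b_\nu(X/S)\leq b_{\nu-2}(X/S)+b_\nu(X)$. Hence $|\sign(\gamma,Z)|\leq\dim H^*(X;\Q)$.

Let $mX=\partial W$ as in Section 3, and form the closed orbifold $\hat Z=mZ\cup-W$. By Novikov additivity it suffices to prove $\sign(\gamma,\hat Z)=0$.

If $t$ is a topological generator of $T$, then $t\gamma$ has no fixed point in $Z$. Otherwise it would fix a point of $X/S$. This point would be fixed by $t^{|\Gamma|}$, hence by $T$ and by $\gamma$, contradicting Lemma \ref{orbits}. We now pass from these elements to $t=1$.

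Give $\hat Z$ a $\gamma$-invariant metric which is $T$-invariant on $mZ$, and let $\D=d+d^*$ with the signature grading. Let $\psi$ be a smooth function supported in the interior of $mZ$ and equal to $1$ near the cores. Choose $\varepsilon>0$ and a neighbourhood $U$ of $1\in T$ with two properties: $\gamma$ moves every point of $\operatorname{supp}(1-\psi)$ by more than $\varepsilon$, and for $t\in U$ the element $t\gamma$ moves every point of $\operatorname{supp}d\psi$ by more than $\varepsilon$.

Let $u$ be an even Schwartz function with $u(0)=1$ whose Fourier transform is supported in $[-\varepsilon,\varepsilon]$. By finite propagation speed, the smooth kernel of $u(\D)$ is supported within distance $\varepsilon$ of the diagonal. Put
\[B_t=\psi\cdot(t\gamma)^*,\qquad I(t,u)=\Str(B_t\,u(\D)).\]
The function $I(t,u)$ is continuous in $t$. By the McKean--Singer formula and the choice of $\varepsilon$,
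\[\sign(\gamma,\hat Z)=\Str(\gamma^*u(\D))=I(1,u).\]

For $t\in U$ the number $I(t,u)$ is independent of $u$. Indeed, the difference of two such functions is $s\,v(s)$, where $v$ is an odd Schwartz function whose Fourier transform is again supported in $[-\varepsilon,\varepsilon]$. Since supertraces vanish on supercommutators,
\[2\Str(B_t\D v(\D))=-\Str([\D,B_t]\,v(\D)).\]
The operator $[\D,B_t]$ is $(t\gamma)^*$ followed by Clifford multiplication with $d\psi$. So the kernel on the right vanishes on the diagonal.

Let $t\in U$ be a topological generator. Then $t\gamma$ moves all points of $\operatorname{supp}\psi$ by at least some positive distance. Choosing $u$ with sufficiently small Fourier support shows $I(t,u)=0$, and so this holds for every $u$. Topological generators are dense in $T$, hence $I(1,u)=0$.\hfill$\square$

\section{Bounding the Whitehead torsion}
We keep the notation of Section 4 and prove
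\begin{prop}\label{torsion}
Let $M$ be a non-exceptional homogeneous space. The Whitehead torsions of all homotopy equivalences from non-exceptional homogeneous spaces to $M$ form a finite subset of $\Wh(\Gamma)$.
\end{prop}
Fix $\gamma\in\Gamma$, and use complex coefficients. Let $V$ be a finite-dimensional graded representation of $\cy$ with eigenspaces $V_\zeta$. A \textit{volume} $v$ on $V$ consists of a norm $v_\zeta$ on each line $\det V_\zeta^{\rm ev}\otimes(\det V_\zeta^{\rm odd})^{-1}$. For two volumes we put
\[[v:v']=\sum_\zeta\zeta\log(v_\zeta/v'_\zeta)\in\C.\]
We use the standard properties of determinant lines (\cite{KM}, \cite[\S3]{M}). A complex and its cohomology have the same determinant line, and the line is multiplicative in exact sequences. These identifications are compatible with each other and with $3\times3$ diagrams.

The cohomology $H^*(X)$ carries two volumes. The \textit{Reidemeister volume} $\rv(X)$ is obtained by declaring the cells of an invariant smooth triangulation orthonormal. The \textit{Gysin volume} $\gv(X)$ is obtained from the exact sequence
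\[\dots\to H^{*-2}(X/S)\to H^*(X/S)\to H^*(X)\to\dots,\]
in which the two copies of the determinant line of $H^*(X/S)$ cancel.

\begin{lem}\label{rg}
If $\kappa\geq1$ and $\gamma$ is not special, then $[\rv(X):\gv(X)]=0$.
\end{lem}
\textbf{Proof.} The number $\delta=[\rv:\gv]$ is defined for compact manifolds and pairs with an action of $S\times\cy$ such that $\cy$ acts freely and $S$ has no fixed points. It is additive for pairs, satisfies excision, and takes the same value on a disc bundle and on its base. We prove $\delta=0$ for all closed $T\times\cy$-invariant submanifolds of $X$, by induction on the dimension.

An invariant Morse function \cite{Wa} expresses $\delta$ as the sum of $\delta(O)-\delta(S(\nu_O^-))$ over the critical orbits $O$, where $\nu^-_O$ is the negative normal bundle. The sphere bundles are invariant submanifolds of smaller dimension. So it suffices to treat an orbit $O$ of $T\times\cy$.

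Suppose $O$ has $b>1$ components, which $\gamma$ permutes cyclically. For $\omega^b=1$, multiplication by $\omega^\nu$ on the $\nu$-th component identifies the eigenspaces for $\zeta$ and $\zeta\omega$, and it respects both volumes. So $\log(\rv_\zeta/\gv_\zeta)$ depends only on $\zeta^b$, and $\delta(O)=0$.

If $O$ is connected, it is a torus of dimension at least two by Lemma \ref{orbits}, and $S\times\cy$ acts by translations. Hence there is an invariant submersion $O\to S^1$, say with fibre $O'$. Additivity gives $\delta(O)=\chi(S^1)\delta(O')=0$.\hfill$\square$
\\\\
Next we show that the Gysin volume is a homotopy invariant. By a \textit{pure algebra} we mean a differential graded algebra
\[\K=R\otimes\Lambda(w_1,\dots,w_m),\qquad dR=0,\quad dw_j=f_j\in R,\]
with finite-dimensional cohomology and an action of $\cy$. Here $R$ is a polynomial algebra on finitely many generators of positive even degree, the $w_j$ and $f_j$ are invariant, and $\deg f_j=2d_j\geq4$. We assume $\kappa:=m-\dim R\geq1$, where $\dim R$ is the number of generators. We call $\K$ \textit{special} if $\kappa=1$ and $\gamma$ acts trivially on $R$.

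Let $t$ be an invariant variable of degree two. A \textit{lift} is a tuple $F$ of invariant elements $F_j\in R[t]$ of degree $2d_j$ with $F_j\equiv f_j\bmod t$. It defines the algebra $\K(F)=R[t]\otimes\Lambda(w_1,\dots,w_m)$ with $dw_j=F_j$. We call $F$ \textit{good} if $\K(F)$ has finite-dimensional cohomology. In this case the sequence
\begin{equation}\label{gysin}
0\to\K(F)\stackrel{t}{\to}\K(F)\to\K\to0
\end{equation}
gives a volume $\gv(F)$ on $H(\K)$, as above.

\begin{lem}\label{lifts}
Good lifts exist. If $\K$ is not special, then $[\gv(F):\gv(F')]=0$ for all good lifts $F,F'$.
\end{lem}
\textbf{Proof.} The lifts form an affine space $\A$. Grade by \textit{weight}, which is half the degree on $R[t]$ and is $d_j$ on $w_j$. The differentials preserve weight. Let $l$ be at least as large as all weights in $H(\K)$.

By (\ref{gysin}), multiplication by $t$ gives quasi-isomorphisms of the weight parts $\K(F)_l\to\K(F)_{l+1}\to\cdots$. Their colimit is the Koszul complex of $F|_{t=1}$ over $R$. So $F$ is good if and only if the finite complex $\K(F)_l$ is acyclic. The underlying space of this complex is independent of $F$, and its differential is polynomial in $F$.

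Multiply the determinant line identifications given by (\ref{gysin}) in the weights $0,\dots,l$. The intermediate terms cancel, and we obtain
\[\gv(F)_\zeta=v_\zeta\,|D_\zeta(F)|.\]
Here $v$ is a volume independent of $F$, and $D_\zeta(F)$ is the determinant of the acyclic complex $\K(F)_{l,\zeta}$ in fixed bases, with a suitable sign convention for the exponent. It is a rational function on $\A$. Its order along an irreducible hypersurface is, up to a universal sign, the alternating sum of the lengths of the homology of the universal complex over $\C[\A]$, localized at this hypersurface \cite[Appendix A]{GKZ}.

The same colimit argument shows that this homology is the Koszul homology of the universal tuple $F|_{t=1}$ over $R\otimes\C[\A]$. The coefficients of $t^{d_j}$ in $F_j$ are $m$ independent coordinates on $\A$. So the tuple is a regular sequence, and the only homology is the quotient ring $\mathcal B$. This is a polynomial ring over $R$ in the remaining coordinates. It has dimension $\dim\A-\kappa$ and is a finite $\C[\A]$-module. Its support is therefore irreducible of codimension $\kappa$, and the lifts outside the support are good.

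If $\kappa\geq2$, all $D_\zeta$ are constant. If $\kappa=1$, the support is an irreducible hypersurface $\{p=0\}$, and the localization $\mathcal B_{(p)}$ is the field of fractions of $\mathcal B$. As $\K$ is not special, $\gamma$ acts on this field as an automorphism of order $b>1$. Its eigenspaces for the $b$-th roots of unity are one-dimensional over the fixed field, so they have the same length $\mu$. Hence, up to constants, $D_\zeta=p^{\pm\mu}$ with one common sign if $\zeta^b=1$, and $D_\zeta=1$ otherwise. The $b$-th roots of unity sum to zero, so $\sum\zeta\log|D_\zeta|$ is constant.\hfill$\square$

\begin{lem}\label{invariance}
Let two pure algebras be joined by a chain of equivariant quasi-isomorphisms of commutative differential graded algebras. If one is special, so is the other. If they are not special, the induced isomorphism on cohomology identifies the volumes of good lifts up to $[\,\cdot:\cdot\,]=0$.
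\end{lem}
\textbf{Proof.} Suppose some $f_j$, say $f_1$, is indecomposable. Then it is an invariant polynomial generator of $R$. Dividing by $f_1$ and $w_1$ gives a quasi-isomorphism to a pure algebra $\bar\K$, which is special if and only if $\K$ is. A good lift for $\bar\K$ comes from a lift for $\K$ with $F_1=f_1$, and the quotient map is a quasi-isomorphism of the sequences (\ref{gysin}). By Lemma \ref{lifts} we may therefore assume that both algebras are minimal.

Equivariant minimal models for a finite group are unique \cite{GHV}. So the map on cohomology is induced by an equivariant isomorphism $\phi:\K\to\K'$. For reasons of parity, $\phi$ and its inverse do not decrease word length in the odd generators. The differentials lower this length by exactly one. Hence the length preserving part $\phi_0$ of $\phi$ is also an equivariant isomorphism of differential graded algebras. Moreover $\phi_0^{-1}\phi$ is unipotent on cohomology and so preserves all volumes.

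The map $\phi_0$ restricts to an isomorphism $R\to R'$, and $m=m'$. This proves the first assertion. If $F$ is a good lift with differential $d_F$, then $F'_j=\phi_0d_F\phi_0^{-1}(w'_j)$ is a good lift for $\K'$, and $\phi_0$ identifies the two sequences (\ref{gysin}). Lemma \ref{lifts} finishes the proof.\hfill$\square$
\\\\
\textbf{Proof of Proposition \ref{torsion}.} For $A\in GL_N(\Z\Gamma)$ put
\[\ell_\gamma(A)=\sum_\pi\operatorname{tr}\pi(\gamma)\,\log|\det\pi(A)|,\]
where $\pi$ runs through the irreducible complex representations of $\Gamma$. The maps $\ell_\gamma$ are homomorphisms on $\Wh(\Gamma)$. Their common kernel is finite, by Kronecker's theorem on roots of unity and the finiteness of $SK_1(\Z\Gamma)$ (see \cite[\S6]{M}).

Let $f:M'\to M$ be a homotopy equivalence with equivariant lift $\tilde f:X'\to X$. Applying determinant lines to the mapping cone gives
\begin{equation}\label{ell}
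\ell_\gamma(\tau(f))=\pm[\tilde f^*\rv(X):\rv(X')].
\end{equation}
We show that this number takes finitely many values for each $\gamma$.

The Cartan model of $X$ is the pure algebra with $R=H^*(BH_0)$ in which the $f_j$ are the images of polynomial generators of $H^*(BG)$. The model of the Borel construction of the $S$-action is $\K(F)$ with $F_j=f_j-c_jt^{d_j}$, where $c_jt^{d_j}$ is the image of the same generator in $H^*(BS)$. These are the standard models of homogeneous spaces and biquotients \cite[Chapters 2 and 3]{FOT}. They are equivariant because the classifying map to $BG\times BG$ is $\gamma$-invariant, and generators and cocycle representatives can be chosen equivariantly by averaging. The sequence (\ref{gysin}) induces the Gysin sequence, so $F$ is good and $\gv(F)=\gv(X)$.

A linear automorphism of the Lie algebra of $T_0$ which fixes all invariants of the Weyl group of $H_0$ belongs to that Weyl group. Thus the Cartan model is special exactly when $\gamma$ is. By Lemma \ref{invariance}, $\gamma$ is special for $M$ if and only if it is special for $M'$. If it is not special, Lemmas \ref{rg} and \ref{invariance} show that (\ref{ell}) vanishes.

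Let $\gamma$ be special. The eigenvalue $\zeta=1$ contributes nothing to (\ref{ell}), since an invertible integral matrix has determinant $\pm1$. By Lemma \ref{structure}(a), $\gamma$ lies in a circle acting freely on $X$ with quotient $G/K$. So $H^*(X)_\zeta=0$ for $\zeta\neq1$. Additivity over the cells of $G/K$ shows that $\rv(X)_\zeta$ is the number $|1-\zeta'|^{\pm\chi(G/K)}$, where $\zeta'\neq1$ is a $|\Gamma|$-th root of unity. The Euler characteristic $\chi(G/K)$ is at most the order of the Weyl group of $G$, which is bounded in terms of $n$. The same holds for $X'$, so (\ref{ell}) takes finitely many values.\hfill$\square$

\section{Finiteness of diffeomorphism types}
\begin{prop}\label{finite}
A family of tangentially homotopy equivalent homogeneous spaces on which $\|\rho\|$ is bounded contains only finitely many diffeomorphism types.
\end{prop}
\textbf{Proof.} Suppose that $M_1,M_2,\dots$ are pairwise non-diffeomorphic members. We may assume that they are non-exceptional, so $n\geq5$. Choose tangential homotopy equivalences $f_i:M_i\to M_1$. By Proposition \ref{torsion} infinitely many $f_i$ have the same torsion. Passing to these and composing with an inverse of one of them, we may assume that all $f_i$ are simple.

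Their normal invariants lie in the kernel of $[M_1,\mathrm{G/O}]\to[M_1,\mathrm{BO}]$, which is finite. So we may assume that the normal invariants are equal. By the surgery exact sequence \cite[Chapter 10]{W99}, $f_i$ is obtained from $f_1$ by the action of some $x_i\in L^s_{n+1}(\Z\Gamma,w)$, where $w$ is the orientation character.

This group is finitely generated, and it is finite if $n$ is even. If $n$ is odd, its map to the Witt group of $\R\Gamma$ has finite kernel \cite{W76,HT}. So let $n$ be odd, and put $\Gamma^+=\ker w$.

The multisignature $x\mapsto\sign(\cdot,x)$, a virtual character of $\Gamma^+$, has finite kernel. For trivial $w$ this is the statement just cited. For non-trivial $w$, restricting a real form $(V,b)$ to $\Gamma^+$ and inducing back gives $(V,b)\oplus(V\otimes w,b)$. Choose an invariant inner product such that $b=\langle J\cdot,\cdot\rangle$ with $J$ orthogonal. Then $J$ is an equivariant isometry between the two summands. So the kernel of restriction is annihilated by two.

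For $1\neq\gamma\in\Gamma^+$ we have
\[\sign(\gamma,x_i)=\pm\bigl(\rho(\gamma,\widetilde M_i)-\rho(\gamma,\widetilde M_1)\bigr),\]
which is bounded. The value $\sign(1,x_i)$ is zero if $n\equiv1\bmod4$ or if $w$ is non-trivial. In the remaining case, $L_{n+1}(\Z)$ acts by connected sum with the finite group $bP_{n+1}$, and its multisignatures are multiples of the regular character. So we can change $x_i$, without changing $M_i$, to make $\sign(1,x_i)$ bounded as well.

A bounded set of virtual characters is finite. Hence there are only finitely many $x_i$, a contradiction.\hfill$\square$
\\\\
\textbf{Proof of Theorems \ref{main} and \ref{dims}.} The existence statements were proved in Section 3, and (i)$\Rightarrow$(ii) is clear. Assume (ii) in dimension $n$. Then $n\geq5$ by Lemma \ref{structure}. By Proposition \ref{finite}, $\|\rho\|$ is unbounded on the family, so $n$ is odd.

The number $\dim H^*(X;\Q)$ is constant on the family. So some non-exceptional member has an orientation preserving $\gamma\neq1$ with $|\rho(\gamma,X)|>\dim H^*(X;\Q)$. By Proposition \ref{rhobound} this element is special, and by Lemma \ref{structure} its order is at most $c(\Gamma)$. Hence $c(\Gamma)\geq2$.

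If $n\equiv1\bmod4$, then $\sign(\cdot,W)$ is the difference of a character and its conjugate, and it vanishes on involutions. So $\gamma$ has order at least three, and $c(\Gamma)\geq3$.\hfill$\square$
\\\\
\textbf{Proof of Theorem \ref{hcob}.} Two spaces which map to a third by homotopy equivalences with equal torsion are simply homotopy equivalent. So the first assertion follows from Lemma \ref{structure} and Proposition \ref{torsion}. Manifolds which are $h$-cobordant are tangentially homotopy equivalent and have the same $\|\rho\|$. So the second assertion follows from Proposition \ref{finite}.\hfill$\square$

\section{Souls of codimension two and three}
\textbf{Proof of Corollary \ref{souls}.} (a) Take the family $M_k$ of Proposition \ref{exist}. As in Section 6, we may assume that there are simple homotopy equivalences $f_k$ to one member $M$ which all have the same normal invariant.

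Let $V$ be $D^3$ or the disc bundle of the Hopf line bundle over $\C P^2$. Both $V$ and $\partial V$ are simply connected. By the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{W99}, simple structures on $(M\times V,M\times\partial V)$ are determined by their normal invariants. Applying this to $f_k\times\mathrm{id}$ shows that all $M_k\times V$ are diffeomorphic.

The $M_k$ are quotients of one compact group. Fix a bi-invariant metric on it and give $M_k$ the quotient metric. The diameter of $M_k$ is at most that of the group. By O'Neill's formula the curvature of a plane with orthonormal horizontal basis $\xi,\eta$ lies between $0$ and $|[\xi,\eta]|^2$, so it is uniformly bounded.

Give the interior of $V$ the Euclidean metric or the quotient metric of $S^5\times_{S^1}\C$. Both are complete and have bounded nonnegative curvature. After a common rescaling the product metrics satisfy $0\leq\sec\leq1$. Their souls are $M_k$ and $M_k\times\C P^2$ respectively. In both cases they are distinguished by $\|\rho\|$, since $\sign\C P^2=1$.

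(b) Souls with trivial normal bundle in one open manifold are tangentially homotopy equivalent, so Theorem \ref{main} applies. In codimension one they are $h$-cobordant, so Theorem \ref{hcob} applies.\hfill$\square$

\section{Remarks}
\begin{rem}\rm
A stable vector bundle over a finite complex is determined up to finitely many possibilities by its rational Pontrjagin classes. So Theorem \ref{main} can be restated as follows. Homogeneous spaces with fundamental group $\Gamma$ are determined up to finitely many diffeomorphism types by their homotopy type and rational Pontrjagin classes if and only if $c(\Gamma)=1$.
\end{rem}
\begin{rem}\rm
For non-cyclic $\Gamma$ we have not determined all the small dimensions in which infinite families exist, and we do not claim that the bound in Theorem \ref{dims} is optimal. Infinite fundamental groups are not treated here.
\end{rem}

\begin{thebibliography}{HMR-75}
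\small
\bibitem[AS-68]{AS} M. F. Atiyah, I. M. Singer, \textit{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.
\bibitem[B-03]{B} I. Belegradek, \textit{Vector bundles with infinitely many souls}, Proc. Amer. Math. Soc. 131 (2003), 2217--2221.
\bibitem[BKS-09]{BKS} I. Belegradek, S. Kwasik, R. Schultz, \textit{Moduli spaces of nonnegative sectional curvature and non-unique souls}, arXiv:0912.4869.
\bibitem[Bu-97]{Bu} U. Bunke, \textit{Equivariant torsion and $G$-CW-complexes}, arXiv:dg-ga/9711011.
\bibitem[CW-03]{CW} S. Chang, S. Weinberger, \textit{On invariants of Hirzebruch and Cheeger--Gromov}, Geom. Topol. 7 (2003), 311--319.
\bibitem[FOT-08]{FOT} Y. F\'elix, J. Oprea, D. Tanr\'e, \textit{Algebraic Models in Geometry}, Oxford University Press, 2008.
\bibitem[GHV-78]{GHV} K. Grove, S. Halperin, M. Vigu\'e-Poirrier, \textit{The rational homotopy theory of certain path spaces with applications to geodesics}, Acta Math. 140 (1978), 277--303.
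\bibitem[GKZ-94]{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \textit{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem[Go-02]{Go} S. Goette, \textit{Eta invariants of homogeneous spaces}, arXiv:math/0203269.
\bibitem[HMR-75]{HMR} P. Hilton, G. Mislin, J. Roitberg, \textit{Localization of Nilpotent Groups and Spaces}, North-Holland, 1975.
\bibitem[HT-00]{HT} I. Hambleton, L. R. Taylor, \textit{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on Surgery Theory, Vol. 1, Ann. of Math. Stud. 145 (2000), 225--274.
\bibitem[KM-76]{KM} F. Knudsen, D. Mumford, \textit{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.
\bibitem[KPT-05]{KPT} V. Kapovitch, A. Petrunin, W. Tuschmann, \textit{Non-negative pinching, moduli spaces and bundles with infinitely many souls}, J. Differential Geom. 71 (2005), 365--383.
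\bibitem[M-66]{M} J. Milnor, \textit{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.
\bibitem[Mo-50]{Mo} D. Montgomery, \textit{Simply connected homogeneous spaces}, Proc. Amer. Math. Soc. 1 (1950), 467--469.
\bibitem[Ot-11a]{Ot1} S. Ottenburger, \textit{Simply and tangentially homotopy equivalent but non-homeomorphic homogeneous manifolds}, arXiv:1102.5708.
\bibitem[Ot-11b]{Ot2} S. Ottenburger, \textit{A classification of 5-dimensional manifolds, souls of codimension two and non-diffeomorphic pairs}, arXiv:1103.0099.
\bibitem[Ot-26]{Ot3} S. Ottenburger, \textit{Geometric deformations and topology in positive sectional curvature}, arXiv:2612.13073.
\bibitem[Ri-67]{Ri} R. W. Richardson, \textit{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. 11 (1967), 92--110.
\bibitem[Su-77]{Su} D. Sullivan, \textit{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.
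\bibitem[W-76]{W76} C. T. C. Wall, \textit{Classification of Hermitian forms VI. Group rings}, Ann. of Math. 103 (1976), 1--80.
\bibitem[W-99]{W99} C. T. C. Wall, \textit{Surgery on Compact Manifolds}, second edition, Amer. Math. Soc., 1999.
\bibitem[Wa-69]{Wa} A. G. Wasserman, \textit{Equivariant differential topology}, Topology 8 (1969), 127--150.
\end{thebibliography}
\end{document}
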